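\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{t:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\de}{\partial}
\newcommand{\mK}{\overline{K}}
\newcommand{\mL}{\overline{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\CFK}{CFK}

\begin{document}

\title{One M\"obius band and the non-orientable slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Golla and Marengon's lower bound for the non-orientable slice genus $\gamma_4(K)$ in terms of the signature $\sigma(K)$ and the invariants $V_i(\mK)$.
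Band slides reduce the problem to a single M\"obius band.
In a well-chosen knot trace, this band closes up to a projective plane whose complement is spin and is bounded by a knot surgery and a lens space.
The bound then follows from Ozsv\'ath and Szab\'o's inequality for rational homology spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every knot $K\subset S^3$ bounds a smooth, connected, non-orientable surface in $B^4$, and the least first Betti number of such a surface is the \emph{non-orientable slice genus} $\gamma_4(K)$.
Batson~\cite{Batson} showed that $\gamma_4$ is unbounded, by means of the inequality
\begin{equation}\label{e:batson}
\gamma_4(K)\ge \frac{\sigma(K)}2-d(S^3_{-1}(K)),
\end{equation}
in which $d$ is the Heegaard Floer correction term.
Ozsv\'ath, Stipsicz, and Szab\'o~\cite{OSS} then used unoriented knot Floer homology, and its concordance invariant $\upsilon$, to obtain
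\begin{equation}\label{e:OSS}
\gamma_4(K)\ge\left|\frac{\sigma(K)}2-\upsilon(K)\right|.
\end{equation}

This note is about the refinement of~\eqref{e:batson} that Batson anticipated and Golla and Marengon proved.
Write $\mK$ for the mirror of $K$ and $V_m$ for Rasmussen's invariants, and set $\varphi(K)=\min_{m\ge0}\{m+2V_m(\mK)\}$.

\begin{theorem}[{\cite[Theorem 1.1]{GM}}]\label{t:main}
Every knot $K\subset S^3$ satisfies
\[
\gamma_4(K)\ge\frac{\sigma(K)}2-\varphi(K).
\]
\end{theorem}

Golla and Marengon, building on~\cite{Batson} and~\cite{LRS}, cap off the surface in the trace of a negative surgery on $K$ and remove its neighbourhood.
This creates a new boundary component, a circle bundle over a non-orientable surface of arbitrary genus, and most of their work goes into handling it.

We use the same construction, but only for a M\"obius band, since the rest of the surface can be moved into an orientable cobordism.
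We also let the band dictate the surgery coefficient, so that the capped-off band always has normal Euler number $-1$.
The circle bundle is then one fixed lens space.
We do not even need to know which spin$^c$ structure appears on it, because the largest of its four correction terms already gives the theorem.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:d} lists the three facts from Heegaard Floer homology that we quote.
Section~\ref{sec:reduction} isolates a M\"obius band, and Section~\ref{sec:mobius} bounds its Euler number.
Theorem~\ref{t:main} is deduced in Section~\ref{sec:bound}, and the argument is compared with earlier ones in Section~\ref{sec:comparison}.

\section{With a little help from correction terms}\label{sec:d}

All manifolds and embeddings are smooth, and cohomology has integer coefficients unless we say otherwise.
The correction term $d(Y,\ft)\in\Q$ of a spin$^c$ rational homology sphere changes sign with the orientation of $Y$, and it is additive under connected sums~\cite[Section 4]{OS}.

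\begin{theorem}[{\cite[Theorem 9.6]{OS}}]\label{t:OS}
Let $Z$ be a compact, connected, negative definite $4$-manifold with $b_1(Z)=0$, whose boundary consists of two rational homology spheres $Y_1$ and $Y_2$.
For each spin$^c$ structure $\fs$ on $Z$,
\[
c_1(\fs)^2+b_2(Z)\le 4d(Y_1,\fs|_{Y_1})+4d(Y_2,\fs|_{Y_2}).
\]
\end{theorem}

The statement in~\cite{OS} is for connected boundary; to get this one, drill out an arc from $Y_1$ to $Y_2$.

The invariants $V_0(K)\ge V_1(K)\ge\dots\ge0$ are integer-valued concordance invariants that vanish for the unknot $O$~\cite{Rasmussen,NiWu}.
They compute the correction terms of surgeries.
For $n>0$, let $x$ generate the second cohomology of the trace of $n$-surgery on $K$.
Let $\ft_k$ be the restriction to $S^3_n(K)$ of the spin$^c$ structure on the trace with first Chern class $(n+2k)x$.
The restriction of $x$ generates $H^2(S^3_n(K))\cong\Z/n\Z$.
Hence, for odd $n$,
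\begin{equation}\label{e:label}
\text{$\ft_k$ is the only spin$^c$ structure on $S^3_n(K)$ with $c_1=2k\,x|_{S^3_n(K)}$.}
\end{equation}

\begin{theorem}[{\cite[Proposition 1.6]{NiWu}}]\label{t:NW}
If $0\le k<n$, then
\[
4d(S^3_n(K),\ft_k)=\frac{(n-2k)^2}{n}-1-8\max\{V_k(K),V_{n-k}(K)\}.
\]
\end{theorem}

When $2k\le n$, the maximum is $V_k(K)$.
For the lens space $S^3_4(O)$, the four values of $4d$ are $3$, $0$, $-1$, and $0$.

The last fact is Rasmussen's bound for the orientable slice genus, in its relative form.

\begin{theorem}[{\cite{Rasmussen}, \cite[Lemma 5.1]{BCG}}]\label{t:genus}
If two knots $K$ and $L$ cobound a connected orientable surface of genus $g$ in $S^3\times[0,1]$, then $V_{m+g}(L)\le V_m(K)$ for all $m\ge0$.
\end{theorem}

\section{Notation and reduction to a M\"obius band}\label{sec:reduction}

By a \emph{surface for} $K$ we mean a compact, connected, properly embedded surface $F\subset B^4$ with $\de F=K$.
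Its normal bundle has a nowhere vanishing section $s$, and its \emph{normal Euler number} is $e(F)=-\lk(K,s(K))$.
Gordon and Litherland's signature formula~\cite{GL} gives
\begin{equation}\label{e:GL}
\sigma(K)-\frac{e(F)}2\le b_1(F).
\end{equation}
Our signs are those of~\cite{Batson,GM}: the left-handed trefoil has signature $2$ and bounds a M\"obius band with $e=6$.

The next lemma is a variant of the normal form for non-orientable surfaces~\cite{Kamada}.
The band slides in its proof are those of Gong and Marengon~\cite[Lemma 3.2]{GongM}.

\begin{lemma}\label{l:split}
Let $F$ be a surface for $K$ with $b_1(F)=2g+1$.
Then there is an orientable genus-$g$ cobordism from $K$ to a knot $L$ that bounds a M\"obius band $M\subset B^4$ with $e(M)=e(F)$.
\end{lemma}

\begin{proof}
Put $F$ in the usual Morse position: moving inwards from $S^3$, we meet first some discs (births), then disjoint bands in a single level, and finally some more discs (deaths).
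The bands may be attached in any order.
Since $F$ is connected, some of them join the birth discs and a collar of $K$ into an annulus $A$; attach these first.
Since $F\setminus A$ is connected, some of the others join the death discs into a single disc $D$; attach these last.
As $\chi(F)=-2g$, there remain $2g+1$ bands, which turn the inner boundary of $A$ into the knot $\de D$.

Call one of these bands \emph{twisted} if its union with $A$ is non-orientable.
There is at least one twisted band, because $b_1(F)$ is odd and so $F$ is non-orientable.
Suppose that there are several.
The circle $\de D$ runs along both free sides of every band.
Travelling around it, we therefore find a side of a twisted band $\beta$ followed by a side of a different twisted band $\beta'$, with only untwisted bands in between.
Slide the adjacent foot of $\beta$ along this stretch, over the untwisted bands and then over $\beta'$.
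This changes $F$ by an isotopy, makes $\beta$ untwisted, and leaves the other bands alone.
By induction, we may assume that exactly one band is twisted.

Now attach the $2g$ untwisted bands before the twisted one.
Together with $A$, they form a connected orientable cobordism $C$ from $K$ to a link $L$.
Since $\chi(C)=-2g$ is even, $L$ has an odd number of components.
It has at most two, since one band turns it into the knot $\de D$.
So $L$ is a knot, and $C$ has genus $g$.
The rest of $F$ lies in the ball inside the level of $L$, and it is a disc with one band and connected boundary, that is, a M\"obius band $M$.

Finally, a nowhere vanishing normal field $s$ on $F$ pushes the orientable surface $C$ off itself.
Thus $\lk(K,s(K))=\lk(L,s(L))$, which says that $e(F)=e(M)$.
\end{proof}

\section{The case of a M\"obius band}\label{sec:mobius}

\begin{proposition}\label{p:mobius}
If a knot $L$ bounds a M\"obius band $M\subset B^4$, then for all $k\ge0$
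\[
e(M)\le 2+4k+8V_k(\mL).
\]
\end{proposition}

\begin{proof}
Since $V_k\ge0$, we may assume that $e(M)>2+4k$.
Set
\[
n=e(M)+1,
\]
so that $n>2k$.
Let $W$ be the trace of $(-n)$-surgery on $L$, and let $Y=\de W$.
Then $-W$ is the trace of $n$-surgery on $\mL$; let $x\in H^2(W)$ be the generator used in~\eqref{e:label}.
The band $M$ and the core of the $2$-handle form a projective plane $P\subset W$, with normal Euler number $e(M)-n=-1$.
Let $N$ be a tubular neighbourhood of $P$, and let $Z$ be the closure of $W\setminus N$.

\smallskip
\emph{The boundary of $Z$.}
A disc bundle over $\RP^2$ with oriented total space is determined by its Euler number.
So $N$ is a copy of the neighbourhood of the standard $\RP^2\subset\CP^2$, whose Euler number is also $-1$.
The complement of that neighbourhood is a neighbourhood of the conic $z_0^2+z_1^2+z_2^2=0$, a sphere of square $+4$.
Therefore $-\de N=S^3_4(O)$, and
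\[
\de Z=Y\sqcup S^3_4(O).
\]

\emph{The intersection form.}
As $N$ is a rational homology ball, the inclusion $Z\subset W$ induces isomorphisms on $H_1(\,\cdot\,;\Q)$ and $H_2(\,\cdot\,;\Q)$.
Hence $Z$ is negative definite, with $b_1(Z)=0$ and $b_2(Z)=1$, and $(x|_Z)^2=x^2=-1/n$.

\smallskip
\emph{The spin$^c$ structure.}
Since $P\cdot P$ is odd, $n$ is odd and $[P]$ is the non-zero element of $H_2(W;\F_2)\cong\F_2$.
A cycle in $Z$ misses $P$, so it cannot represent $[P]$.
Thus $H_2(Z;\F_2)\to H_2(W;\F_2)$ is zero, and dually $w_2(Z)=w_2(W)|_Z=0$.
So $Z$ is spin.
Twisting a spin structure by $k\,x|_Z$, we get a spin$^c$ structure $\fs$ with $c_1(\fs)=2k\,x|_Z$.
It has $c_1(\fs)^2=-4k^2/n$, and by~\eqref{e:label} it restricts to $\ft_k$ on $-Y=S^3_n(\mL)$.

\smallskip
\emph{The inequality.}
Apply Theorem~\ref{t:OS} to $(Z,\fs)$.
Theorem~\ref{t:NW} gives the contribution of $Y$, and shows that $S^3_4(O)$ contributes at most $3$:
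\[
-\frac{4k^2}{n}+1\le\left(1-\frac{(n-2k)^2}{n}+8V_k(\mL)\right)+3.
\]
The terms $4k^2/n$ cancel, leaving $n\le3+4k+8V_k(\mL)$.
Since $n=e(M)+1$, this is the claim.
\end{proof}

\section{The bound for the non-orientable slice genus}\label{sec:bound}

We can now put the two pieces together.

\begin{mainthm}
Every knot $K\subset S^3$ satisfies $\gamma_4(K)\ge\frac{\sigma(K)}2-\varphi(K)$.
\end{mainthm}

\begin{proof}
Let $F$ be a surface for $K$, and let $m\ge0$.
We claim that
\begin{equation}\label{e:euler}
\frac{e(F)}2\le b_1(F)+2m+4V_m(\mK).
\end{equation}
Connected sum with the standard $\RP^2\subset S^4$ of Euler number $+2$ adds $1$ to both sides.
So, as in~\cite{Batson}, we may assume that $b_1(F)=2g+1$ is odd.
Take $L$ and $M$ from Lemma~\ref{l:split}.
By Proposition~\ref{p:mobius} with $k=m+g$, and by Theorem~\ref{t:genus} applied to the mirrored cobordism,
\[
\frac{e(F)}2=\frac{e(M)}2\le 1+2(m+g)+4V_{m+g}(\mL)\le(2g+1)+2m+4V_m(\mK).
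\]
This proves~\eqref{e:euler}.
Adding~\eqref{e:GL} and dividing by $2$, we obtain
\[
b_1(F)\ge\frac{\sigma(K)}2-m-2V_m(\mK).
\]
The theorem follows, as $F$ and $m$ were arbitrary.
\end{proof}

\begin{remark}
The constant in Proposition~\ref{p:mobius} is optimal.
The mirror of $T_{3,5}$ has signature $8$ and bounds a M\"obius band $M$, and $V_1(T_{3,5})=1$~\cite[Section 5]{GM}.
Inequality~\eqref{e:GL} gives $e(M)\ge14$, while the proposition with $k=1$ gives $e(M)\le14$.
\end{remark}

\section{Comparison to other proofs}\label{sec:comparison}

The proof in~\cite{GM} rests on Levine, Ruberman, and Strle's computation of the correction terms of circle bundles over all non-orientable surfaces~\cite[Theorem 5.1]{LRS}, and on Behrens and Golla's inequality with twisted coefficients~\cite{BG}.
It also requires the integral cohomology of the complement of the surface, a classification of the spin$^c$ structures on it that are torsion on the boundary, and an optimisation over those structures.
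None of these steps occurs above.
The spin$^c$ structure $\fs$ is one of those used in~\cite{GM}; obtaining it from a spin structure is what makes the classification unnecessary.
The manifold $N$ is familiar as the rational ball in the rational blow-down of a $(-4)$-sphere~\cite{FS}.

In exchange we use Lemma~\ref{l:split} and Theorem~\ref{t:genus}.
The latter concerns only orientable surfaces, and although its proof in~\cite{BCG} quotes~\cite{BG}, it is a formal consequence of Rasmussen's bound $V_g(J)=0$ for $g\ge g_4(J)$~\cite{Rasmussen}.
Indeed, $V_m(K)$ is the least $v$ for which the generator of $H_{-2v}(\CFK^\infty(K))$ is represented by a cycle in the subcomplex $\{i\le0,\ j\le m\}$.
Tensoring such cycles gives $V_{m+g}(K\#J)\le V_m(K)+V_g(J)$.
If $J$ is the sum of $L$ and the concordance inverse of $K$, then $g_4(J)\le g$ and $K\#J$ is concordant to $L$, so $V_{m+g}(L)\le V_m(K)$.

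There is a second route to Theorem~\ref{t:main}, through~\eqref{e:OSS}.
If $v=V_m(\mK)$, then multiplying a cycle as above by $U^{-v}$ gives a generator of degree $0$ supported in $\{i+j\le m+2v\}$.
By the description of $\Upsilon$ in~\cite{Livingston}, this means that $\upsilon(K)=-\upsilon(\mK)\le m+2v$, so $\upsilon(K)\le\varphi(K)$.
On this route the work lies in the proof of~\eqref{e:OSS}, which uses a normal form comparable to Lemma~\ref{l:split}, and then constructs maps on unoriented grid homology for band moves and computes their degrees in terms of the Euler number.
Ballinger and Dunkerley~\cite{BD} have recently recovered the band inequality of~\cite{OSS} from a more general one for foams, using Floer homology of spatial graphs.
These arguments prove more than Theorem~\ref{t:main}, and we do not reprove~\eqref{e:OSS}.
For Theorem~\ref{t:main} itself, Proposition~\ref{p:mobius} shows that no Floer theory for non-orientable cobordisms is needed.

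\begin{thebibliography}{99}

\bibitem{BD}
W.~Ballinger and G.~D. Dunkerley, \emph{Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.

\bibitem{Batson}
J.~Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. \textbf{21} (2014), 423--436.

\bibitem{BG}
S.~Behrens and M.~Golla, \emph{Heegaard Floer correction terms, with a twist}, Quantum Topol. \textbf{9} (2018), 1--37.

\bibitem{BCG}
J.~Bodn\'ar, D.~Celoria, and M.~Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. \textbf{17} (2017), 2543--2564.

\bibitem{FS}
R.~Fintushel and R.~J. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem{GM}
M.~Golla and M.~Marengon, \emph{Correction terms and the nonorientable slice genus}, Michigan Math. J. \textbf{67} (2018), 59--82; arXiv:1607.08117.

\bibitem{GongM}
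S.~Gong and M.~Marengon, \emph{Nonorientable link cobordisms and torsion order in Floer homologies}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:2010.06577.

\bibitem{GL}
C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{Kamada}
S.~Kamada, \emph{Nonorientable surfaces in $4$-space}, Osaka J. Math. \textbf{26} (1989), 367--385.

\bibitem{LRS}
A.~S. Levine, D.~Ruberman, and S.~Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I.~M. Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem{Livingston}
C.~Livingston, \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol. \textbf{17} (2017), 111--130.

\bibitem{NiWu}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OSS}
P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. IMRN (2017), 5137--5181.

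\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{Rasmussen}
J.~Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. \textbf{8} (2004), 1013--1031.

\end{thebibliography}

\end{document}
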